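\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\FC}{{\sf FC}}
\newcommand{\cL}{\mathcal L}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Operator coefficients and split exact cochain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C. Rosendal's theorem that the cochain complex of a uniformly convex isometric Banach module is split exact whenever the FC-centre of the group has no almost invariant unit vectors, and of the general criterion behind it. The inclusion of cocycles into cochains is itself a cocycle, with coefficients in a module of operators, and any primitive of it is a continuous splitting. The theorem thus reduces to a purely algebraic vanishing lemma, which is proved by induction on the degree. We also give short proofs of two of Rosendal's results on restriction maps.
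\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to show that the split exactness theorem of C. Rosendal \cite{rosendal} can be proved without constructing a homotopy. After a change of coefficients, the continuous splitting becomes an instance of the vanishing of cohomology, and that vanishing involves no topology at all.

We first fix the terminology. By a {\em $G$-module} we mean a real vector space $V$ with a linear action of the group $G$, and hence of the group algebra $\R G$. Its subspace of fixed vectors is written $V^G$. Let $C^n(G,V)$ be the space of all maps $G^n\to V$, with $C^0(G,V)=V$ and $C^{-1}(G,V)=\{0\}$, and define $C^n(G,V)\overset\partial\longrightarrow C^{n+1}(G,V)$ by
\begin{equation}\label{coboundary}
\begin{split}
(\partial\phi)(g_1,\ldots,g_{n+1})={}&g_1\phi(g_2,\ldots,g_{n+1})+\sum_{i=1}^n(-1)^i\phi(g_1,\ldots,g_ig_{i+1},\ldots,g_{n+1})\\
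&+(-1)^{n+1}\phi(g_1,\ldots,g_n).
\end{split}
\end{equation}
(The opposite sign is used in \cite{rosendal}, which affects none of the statements.) Then $\partial\partial=0$, and we have the usual spaces $Z^n(G,V)$ of cocycles and $B^n(G,V)$ of coboundaries, with quotient $H^n(G,V)$.

In a {\em Banach $G$-module} $(X,\pi)$, the space $X$ is a Banach space and each $g\in G$ acts by a bounded operator $\pi(g)$. If these operators are isometries, the module is called {\em isometric}. The spaces $C^n(G,X)$ carry the topology of pointwise convergence, for which $\partial$ is continuous. The complex $C^\bullet(G,X)$ is {\em split exact} if, for each $n\geqslant0$, the space $B^n(G,X)$ equals $Z^n(G,X)$ and is the range of a continuous linear projection on $C^n(G,X)$.

Following \cite{rosendal}, we write $\Delta G$ for the convex hull of $G$ in $\R G$. For a subgroup $F\leqslant G$, the commutant of $F$ in $\R G$ is denoted by $F'$, and $\FC_G(F)$ is the subgroup of those $g\in G$ for which $g^F=\{fgf\inv\mid f\in F\}$ is finite. Thus $\FC_G(G)$ is the {\em FC-centre} of $G$. The main result of \cite{rosendal} consists of the next two statements, which are Theorems 1.2 and 1.3 there.

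\begin{thm}[Rosendal]\label{main}
Let $(X,\pi)$ be a Banach $G$-module. If $I-\pi(\xi)$ has a bounded inverse for some $\xi\in G'\cap\Delta G$, then $C^\bullet(G,X)$ is split exact.
\end{thm}

\begin{thm}[Rosendal]\label{centre}
Let $(X,\pi)$ be a uniformly convex isometric Banach $G$-module in which the FC-centre of $G$ has no almost invariant unit vectors. Then $C^\bullet(G,X)$ is split exact.
\end{thm}

Rosendal extends cochains to multiaffine maps on the affine hull of $G$, checks that this extension commutes with $\partial$, and then verifies term by term that the alternating sum of the insertions of $\xi$ is a homotopy between $I$ and $\pi(\xi)$. Earlier, E. Kappos \cite{kappos} had used an explicit prism homotopy to study the action of the centre of the group ring on $\ell^p$-cohomology. A homotopy can also be obtained by passing to the bar resolution, applying the comparison theorem for projective resolutions \cite{brown}, and checking continuity on returning to cochains. Complementation in degree $1$ goes back to P. Nowak \cite{nowak}, and M. Klisse \cite{klisse} has studied complementation for topological groups.

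Our proof uses no extension of cochains, no homotopy identity and no resolution. It rests on the remark that a continuous linear map $Y\to C^n(G,X)$ is the same thing as an $n$-cochain whose values are continuous linear maps $Y\to X$. From this point of view, the inclusion $Z^n(G,X)\to C^n(G,X)$ is a cocycle, and a primitive of this cocycle is exactly a continuous linear right inverse to $\partial$. So it is enough to know that $1-\xi$ annihilates the cohomology of every abstract $G$-module, and in proving this we may take quotients and choose arbitrary lifts with no regard to continuity. The complete proof of Theorem \ref{main} consists of Lemma \ref{shift} and Theorem \ref{section}.

The ingredients have a long history. Lemma \ref{shift} is a form of the classical ``centre kills'' principle, and our proof of it is the dimension shift by which inner automorphisms are shown to act trivially on cohomology in Chapter VII of \cite{serre}. Testing exactness on an inclusion map is the standard device behind Yoneda's lemma, and modules of operators occur as coefficients in the reduction of dimension for Banach algebras; see B. E. Johnson \cite{johnson}. Our contribution is the observation that together they give the full topological statement.

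The same lemma yields Theorem 1.4 of \cite{rosendal}, which is related to the work of U. Bader, C. Rosendal and R. Sauer \cite{BRS} on reduced cohomology.

\begin{thm}[Rosendal]\label{restriction}
Let $F\leqslant G$ and let $(X,\pi)$ be a uniformly convex isometric Banach $G$-module in which $\FC_G(F)$ has no almost invariant unit vectors. Then restriction $H^n(G,X)\to H^n(F,X)$ vanishes in every degree.
\end{thm}

Finally, in Section \ref{sec:affine} we give a short geometric proof of Theorem 1.1 of \cite{rosendal}, which refines a result on product groups by U. Bader, A. Furman, T. Gelander and N. Monod \cite{BFGM}.

\begin{thm}[Rosendal]\label{fixed}
Let $F\leqslant G$ satisfy $G=F\cdot\FC_G(F)$, and let $(X,\pi)$ be a uniformly convex isometric Banach $G$-module. If $G$ has no almost invariant unit vectors and $X^{\FC_G(F)}=\{0\}$, then restriction $H^1(G,X)\to H^1(F,X)$ vanishes.
\end{thm}

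\section{Averages and almost invariant vectors}\label{sec:averages}

This section supplies the element $\xi$ for uniformly convex modules and is not needed for Theorem \ref{main}. The argument is standard and is essentially that of Lemma 5.2 in \cite{rosendal}.

For a non-empty finite set $A\subseteq G$, put $\ov A=\frac1{|A|}\sum_{g\in A}g\in\Delta G$. If $A$ is invariant under conjugation by $F$, then $\ov A\in F'$. Note that every finite subset of $\FC_G(F)$ lies in a finite subset of $\FC_G(F)$ that is invariant in this sense.

A group $H$ acting on $X$ by linear isometries has {\em no almost invariant unit vectors} if there are a finite set $E\subseteq H$ and $\eps>0$ such that each unit vector $x$ satisfies $\norm{x-\pi(g)x}\geqslant\eps$ for some $g\in E$. The space $X$ is {\em uniformly convex} if to each $\eps>0$ there corresponds $\delta>0$ such that $\norm{x+y}\leqslant2-\delta$ for all unit vectors $x,y$ with $\norm{x-y}\geqslant\eps$.

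\begin{lemma}\label{gap}
Let $(X,\pi)$ be a uniformly convex isometric Banach $H$-module with no almost invariant unit vectors. Then there is a finite set $E\subseteq H$ such that every $\xi\in\Delta H$ whose support contains $E$ satisfies $\norm{\pi(\xi)}<1$.
\end{lemma}

\begin{proof}
Take $E$, $\eps$ and $\delta$ as above, with $1\in E$, and let $t>0$ be the least coefficient of $\xi$ on $E$. Given a unit vector $x$, choose $g\in E$ with $\norm{x-\pi(g)x}\geqslant\eps$. As $g\neq1$, the coefficients of $\xi-t(1+g)$ are non-negative, and their sum is $1-2t$. Hence
$$
\norm{\pi(\xi)x}\leqslant t\norm{x+\pi(g)x}+1-2t\leqslant1-t\delta.\qedhere
$$
\end{proof}

\begin{cor}\label{invertible}
Under the hypotheses of Theorem \ref{restriction}, the operator $I-\pi(\xi)$ has a bounded inverse for some $\xi\in F'\cap\Delta G$.
\end{cor}

\begin{proof}
Apply Lemma \ref{gap} to $H=\FC_G(F)$, enlarge $E$ to a finite set $B\subseteq H$ invariant under conjugation by $F$, and put $\xi=\ov B$. The inverse is $\sum_{k\geqslant0}\pi(\xi)^k$.
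\end{proof}

\section{Cohomology of abstract modules}\label{sec:abstract}

The modules in this section carry no topology. An element of $\R G$ acts on a cochain by acting on its values. By \eqref{coboundary}, any linear map that commutes with the action of $F$ also commutes with $\partial$ on cochains of $F$. This applies in particular to multiplication by an element of $F'$.

\begin{lemma}\label{shift}
Let $F\leqslant G$ and $\xi\in F'\cap\Delta G$. Then, for every $G$-module $V$, every $n\geqslant0$ and every $\phi\in Z^n(G,V)$,
$$
(1-\xi)\phi|_F\in B^n(F,V).
$$
\end{lemma}

\begin{proof}
We use induction on $n$, treating all $V$ at once. If $n=0$, then $\phi\in V^G$ and so $\xi\phi=\phi$.

Let $n\geqslant1$ and let $W$ be the $G$-module of all maps $w\colon G\to V$, with action $(gw)(h)=w(hg)$. We regard $V$ as a submodule of $W$ by identifying $v$ with the map $h\mapsto hv$. Define $\psi\in C^{n-1}(G,W)$ by
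$$
\psi(g_1,\ldots,g_{n-1})(h)=\phi(h,g_1,\ldots,g_{n-1}).
$$
Separating the first term of \eqref{coboundary} from the others, we get
$$
0=(\partial\phi)(h,g_1,\ldots,g_n)=h\phi(g_1,\ldots,g_n)-(\partial\psi)(g_1,\ldots,g_n)(h),
$$
that is, $\partial\psi=\phi$. Thus $\psi$ is a cocycle modulo $V$. By the induction hypothesis for $W/V$, the cochain $(1-\xi)\psi|_F$ is a coboundary modulo $V$. Lifting the values of a primitive to $W$, we may write
$$
(1-\xi)\psi|_F=\partial\chi+\eta
$$
with $\chi\in C^{n-2}(F,W)$ and $\eta\in C^{n-1}(F,V)$. Applying $\partial$ gives $(1-\xi)\phi|_F=\partial\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
Take $\xi$ from Corollary \ref{invertible} and let $\phi\in Z^n(G,X)$. By Lemma \ref{shift}, we have $(I-\pi(\xi))\phi|_F=\partial\eta$ for some $\eta\in C^{n-1}(F,X)$. Since $(I-\pi(\xi))\inv$ commutes with $\pi(F)$, it follows that $\phi|_F=\partial\big((I-\pi(\xi))\inv\eta\big)$.
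\end{proof}

\section{Operator coefficients and split exactness}\label{sec:split}

Let $(X,\pi)$ be a Banach $G$-module and $Y$ a topological vector space. The continuous linear maps $T\colon Y\to X$ form a $G$-module $\cL(Y,X)$ under $gT=\pi(g)\circ T$. A map into a product is continuous precisely when its coordinates are, and so exchanging the variables $y\in Y$ and $\vec g\in G^k$ gives an identification
\begin{equation}\label{exchange}
C^k\big(G,\cL(Y,X)\big)=\cL\big(Y,C^k(G,X)\big).
\end{equation}
Because $G$ acts only on the values of operators, the coboundary map on the left becomes $T\mapsto\partial\circ T$ on the right. We can now prove Theorem \ref{main}, together with the existence of continuous inverses to the coboundary operators.

\begin{thm}\label{section}
Let $(X,\pi)$ be a Banach $G$-module such that $I-\pi(\xi)$ has a bounded inverse for some $\xi\in G'\cap\Delta G$. Then, for each $n\geqslant0$, there is a continuous linear map
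$$
Z^n(G,X)\overset{S_n}\longrightarrow C^{n-1}(G,X)
$$
with $\partial S_n\phi=\phi$ for all $\phi\in Z^n(G,X)$, and $C^\bullet(G,X)$ is split exact.
\end{thm}

\begin{proof}
Put $Y=Z^n(G,X)$ and let $J\colon Y\to C^n(G,X)$ be the inclusion. As $\partial\circ J=0$, the identification \eqref{exchange} makes $J$ an $n$-cocycle with coefficients in $\cL(Y,X)$. By Lemma \ref{shift} with $F=G$, the cocycle $(1-\xi)J$ is a coboundary. By \eqref{exchange} again, this means that there is a continuous linear map $T\colon Y\to C^{n-1}(G,X)$ with
$$
\partial T\phi=\big(I-\pi(\xi)\big)\phi\qquad\text{for all }\phi\in Y.
$$
Since $(I-\pi(\xi))\inv$ is bounded and commutes with $\pi(G)$, we may take $S_n=(I-\pi(\xi))\inv T$.

In particular, $B^n(G,X)=Z^n(G,X)$. Moreover, the continuous operator $P_n=I-S_{n+1}\partial$ on $C^n(G,X)$ fixes every cocycle and satisfies $\partial P_n=\partial-\partial=0$. It is therefore a projection onto $Z^n(G,X)$.
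\end{proof}

\begin{proof}[Proof of Theorem \ref{centre}]
Corollary \ref{invertible} with $F=G$ gives the hypothesis of Theorem \ref{section}.
\end{proof}

\begin{rem}
The continuous null-homotopy of the identity obtained in \cite{rosendal} has a counterpart here as well: the operators $R_n=S_nP_n$ satisfy
$$
\partial R_n+R_{n+1}\partial=P_n+S_{n+1}\partial=I.
$$
Note also that the proofs of Lemma \ref{shift} and Theorem \ref{section} use neither the norm of $X$ nor the positivity of $\xi$. They apply to any action by continuous operators on a topological vector space, provided that $\xi\in G'$ has coefficient sum $1$ and $I-\pi(\xi)$ has a continuous inverse.
\end{rem}

\section{Affine actions and fixed points}\label{sec:affine}

Let $(X,\pi)$ be an isometric Banach $G$-module. A cocycle $\phi\in Z^1(G,X)$ determines the affine isometric action $\alpha(g)x=\pi(g)x+\phi(g)$, and $\phi|_F$ is a coboundary exactly when $\alpha(F)$ has a fixed point. For $\xi=\sum_gt_gg\in\Delta G$, put $\alpha(\xi)=\sum_gt_g\alpha(g)$. Affine maps preserve convex combinations, so
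$$
\alpha(\xi\zeta)=\alpha(\xi)\alpha(\zeta)\qquad\text{and}\qquad\alpha(\xi)x-\alpha(\xi)y=\pi(\xi)(x-y)
$$
for all $\xi,\zeta\in\Delta G$ and $x,y\in X$.

The use of a strictly contracting average in degree $1$ is taken from Nowak \cite{nowak}, and its factorisation as $\xi\zeta$ and the closing appeal to strict convexity are taken from Rosendal \cite{rosendal}. Following the orbits of the contraction allows us to omit both the decomposition of $C^1(G,X)$ and the cocycle computations of the latter paper.

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $\alpha$ be an affine isometric action with linear part $\pi$, and let $E\subseteq G$ be given by Lemma \ref{gap} for $H=G$. Choose non-empty finite sets $A\subseteq F$ and $B\subseteq\FC_G(F)$ such that $E\subseteq AB$ and $B$ is invariant under conjugation by $F$. Put $\xi=\ov A$ and $\zeta=\ov B$. Then $\zeta\in F'$, the element $\xi$ commutes with all of $F'$, and $\norm{\pi(\xi\zeta)}<1$. By the contraction principle, $\alpha(\xi\zeta)$ has a unique fixed point $x$, to which all of its orbits converge. As $\alpha(\xi)$ commutes with $\alpha(\xi\zeta)$, uniqueness gives $\alpha(\xi)x=x$.

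Fix $f\in F$ and put $v=\alpha(f)x-x$. We show that $v=0$. For any $\beta\in F'\cap\Delta G$, the points $y_k=\alpha(\zeta^k\beta)x$ satisfy
$$
y_k=\alpha(\zeta^k\beta\xi^k)x=\alpha(\xi\zeta)^k\alpha(\beta)x\longrightarrow x.
$$
Since $f$ commutes with $\zeta^k\beta$ and $\norm{\pi(\zeta)}\leqslant1$, it follows that
$$
\norm v=\lim_k\norm{\alpha(f)y_k-y_k}=\lim_k\norm{\pi(\zeta^k\beta)v}\leqslant\norm{\pi(\beta)v}.
$$
Now let $g\in\FC_G(F)$ and take for $\beta$ the average of the set $\{1\}\cup g^F$. Then $\pi(\beta)v$ is an average of vectors of norm $\norm v$, among them $v$ and $\pi(g)v$, and its own norm is at least $\norm v$. By strict convexity these vectors coincide, so $\pi(g)v=v$. Hence $v\in X^{\FC_G(F)}=\{0\}$, and $F$ fixes $x$.
\end{proof}

\end{document}
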